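# Global Solutions and Blow-Up in the Bosonic Limit of Super-KP Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bosonic limit of the reduced $N=1$ super-KP hierarchies couples multi-component nonlinear Schrödinger (NLS) fields to derivative NLS fields. We study the Cauchy problem for the Hermitian reductions of this system in which the derivative NLS fields have positive definite mass. If all NLS components are focusing, every solution with data in $H^1\times L^2$ is global and uniformly bounded. If some component is defocusing, the same holds for mass below $2\pi$. This threshold is sharp: for every mass between $2\pi$ and $4\pi$ we give an explicit Schwartz solution that blows up in finite time.

## 1 Introduction

Supersymmetric integrable hierarchies of Kadomtsev–Petviashvili (KP) type, introduced by Manin and Radul [1], are also a source of ordinary soliton equations. These appear when all anticommuting fields are set to zero. Nissimov and Pacheva [2] took this limit in the reduced super-KP hierarchies of [3]. For $N=1$ they found a multi-component NLS system coupled to a multi-component derivative NLS system of Gerdjikov–Ivanov form [4]. Work on related super-hierarchies [5] and derivative NLS systems [6] has supplied Lax pairs, recursion operators and Miura maps.

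Such structures do not by themselves decide whether solutions stay regular. For the scalar derivative NLS equation, global existence was first proved under restrictions on the mass [7,8]. Large data were treated in weighted spaces in [9], in $H^{1/2}$ by Bahouri and Perelman [10], in $L^2$ in [11], and recently on the circle in [12]. The Calogero–Moser derivative NLS equation, which is integrable but nonlocal, has instead a mass threshold for blow-up [13,14]. We know of no result on the Cauchy problem for the coupled system of [2].

The aim of this paper is to determine which of the following real forms of that system are globally solvable:

$$iu_t+u_{xx}+2Qu=0,\qquad iv_t+v_{xx}+2\bar Qv=0,\qquad Q=v\Sigma v^*-iuu_x^*+|u|^4. \tag{1}$$

Here $x\in\mathbb R$, the fields $u\in\mathbb C^m$ and $v\in\mathbb C^n$ are row vectors, and $m\ge1$. The matrix $\Sigma$ is diagonal, with entries $+1$ (focusing) or $-1$ (defocusing). The mass $M=\int|u|^2$ is conserved, but $\int|v|^2$ is not. Writing $\|\cdot\|$ for the $L^2$ norm, put $\nu(t)=\|u_x(t)\|+\|v(t)\|^2$. We will show three things.

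* For any $\Sigma$, all data in $H^1\times L^2$ with $M<2\pi$ give global solutions, and
$$\sup_{t\in\mathbb R}\nu(t)\le C(M,m,n)\,\nu(0). \tag{2}$$
* For $\Sigma=I$ the same is true for every mass.
* If $\Sigma\ne I$, then for every $M\in(2\pi,4\pi)$ some Schwartz solution blows up in finite time.

Thus all Schwartz data are global if and only if all NLS components are focusing. The blow-up is caused by the coupling, since the subsystems $u=0$ and $v=0$ are both global for every $\Sigma$. For $m=1$, $n=0$, the field $\sqrt2\,u$ is gauge equivalent to a solution of the scalar derivative NLS equation. In that case the first two statements are known [8,10,11] and only the proofs differ.

The main tool is an indefinite conserved form supplied by the odd super-Lax operator. Controlling norms by quadratic forms of a Lax operator follows Gérard and Lenzmann [13]. For large mass we restore positivity by Pontryagin's invariant subspace theorem and the associated definitizing polynomial [15].

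## 2 Sato Formulation of the Bosonic Limit

In superspace $(x,\theta)$, with $\mathcal D=\partial_\theta+\theta\partial_x$, the super-Lax operator of [2] is

$$\mathcal L=\mathcal D+\mathcal F_0+\sum_{j=1}^{m}\Phi_j\mathcal D^{-1}\Psi_j+\sum_{j=1}^{n}\mathcal F_j\mathcal D^{-1}\mathcal G_j .$$

In the bosonic limit $\Phi=u$, $\Psi=\tilde u$, $\mathcal F=\theta v$, $\mathcal G=\theta\tilde v$ and $\mathcal F_0=-2\theta u\tilde u$, where $\tilde u,\tilde v$ are columns. Then

$$\mathcal L(\varphi_0+\theta\varphi_1)=(1+u\partial^{-1}\tilde u)\varphi_1+\theta\,(\partial-u\tilde u+v\partial^{-1}\tilde v)\varphi_0 . \tag{3}$$

The second flow, as computed in [2], is

$$u_{t_2}=u_{xx}+2Qu,\qquad \tilde u_{t_2}=-\tilde u_{xx}-2\tilde Q\tilde u,\qquad v_{t_2}=v_{xx}+2\tilde Qv,\qquad \tilde v_{t_2}=-\tilde v_{xx}-2Q\tilde v,$$

with $Q=v\tilde v-u\tilde u_x-(u\tilde u)^2$ and $\tilde Q=v\tilde v+u_x\tilde u-(u\tilde u)^2$. The reduction $t_2=it$, $\tilde u=iu^*$, $\tilde v=\Sigma v^*$ gives (1). The choice $\tilde u=-iu^*$ is equivalent to it under $x\to-x$.

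We use the notation

$$D=-i\partial_x,\qquad E=i\partial_t,\qquad \rho=|u|^2,\qquad \nabla=D-\rho,\qquad L_P=E-D^2+2P,$$

and $Du^*$ means $D(u^*)$. System (1) reads $L_Qu=0$, $L_{\bar Q}v=0$, where

$$Q=v\Sigma v^*+uDu^*+\rho^2,\qquad \bar Q=v\Sigma v^*-(\nabla u)u^*,\qquad Q-\bar Q=D\rho . \tag{4}$$

Fix a real constant $|c|\le\frac12$ and realize $D^{-1}$ by the Hermitian kernel

$$(Jh)(x)=\int\Big(c+\tfrac i2\operatorname{sgn}(x-y)\Big)h(y)\,dy .$$

Then $\|Jh\|_\infty\le\|h\|_{L^1}$, $DJh=h$ and $Jh(\pm\infty)=(c\pm\frac i2)\int h$. Also $JDh=h$ when $h,h_x\in L^1$. The two blocks of (3) become $A$ and $iB$, where

$$A=1+uJu^*,\qquad B=\nabla-vJ\Sigma v^* .$$

The operator $A$ is self-adjoint on $L^2$, and $A-1$ has Hilbert–Schmidt norm at most $M$. The operator $B$ is symmetric on $H^1$.

For the rest of this section all functions are smooth in $t$ with values in $H^\infty=\bigcap_s H^s$. Let $P$ be any potential, let the row $g$ solve $L_Pg=0$, and let $L_{\bar P}h=0$. Then

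$$E(g^*h)=D\big(g^*Dh-(Dg^*)h\big). \tag{5}$$

Hence $\int g^*h$ is conserved and $EJ(g^*h)=g^*Dh-(Dg^*)h$. For a constant matrix $\Gamma$ the Leibniz rule now gives

$$L_P\big(g\Gamma Jg^*h\big)=-2\,D(g\Gamma g^*)\,h . \tag{6}$$

Next suppose that $L_Pu=0$, $L_{\bar P}v=0$ and $L_P\psi=0$. Write $P=Q+\Delta$, with $Q$ as in (4). We have

$$E\rho-D^2\rho=-2D(uDu^*)+2(\bar P-P)\rho, \tag{7}$$

and therefore

$$\begin{aligned}
L_{\bar P}(D\psi)&=2(\bar P-P)D\psi-2(DP)\psi,\\
L_{\bar P}(\rho\psi)&=\big(4(\bar P-P)\rho-2D(uDu^*)\big)\psi-2(D\rho)D\psi,\\
L_{\bar P}(vJ\Sigma v^*\psi)&=-2D(v\Sigma v^*)\,\psi .
\end{aligned}$$

Subtract the last two lines from the first and use (4). The result is

$$L_{\bar P}(B\psi)=2(\bar\Delta-\Delta)(D-2\rho)\psi-2(D\Delta)\psi. \tag{8}$$

Now let $(u,v)$ solve (1), so that $\Delta=0$. By (4) and (7), $M$ is conserved. Let $U(t)$ and $V(t)$ be the propagators from time $0$ of $L_{\bar Q}$ and $L_Q$. They are isomorphisms of every $H^s$. If $L_{\bar Q}\chi=0$, then $L_Q\chi=2(D\rho)\chi$, so (6) gives $L_Q(A\chi)=0$. Together with (8) this shows

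$$A(t)U(t)=V(t)A(0),\qquad B(t)V(t)=U(t)B(0). \tag{9}$$

Define

$$[\chi,\eta]=\int\bar\eta\,A\chi,\qquad T=BA,\qquad f=Bu .$$

From (5) and (9) we conclude:

* $U(t)$ preserves both the form $[\cdot,\cdot]$ and the vector $\int u^*\chi$;
* $T(t)U(t)=U(t)T(0)$ on $H^1$;
* the components of $v$ and $f$ evolve with $U$, and those of $u$ with $V$.

We will also need the expression

$$T\chi=D\chi+(\nabla u)Ju^*\chi-vJ\Sigma v^*A\chi . \tag{10}$$

## 3 Local Solutions and the Mass Threshold

Since $|\rho_x|\le2|u||\nabla u|$, we have $\|u\|_\infty^2\le2M^{1/2}\|\nabla u\|$. The same bound holds with $u_x$ in place of $\nabla u$. Consequently

$$\|u_x\|\le(1+2M)\|\nabla u\|,\qquad \|\nabla u\|\le(1+2M)\|u_x\|,\qquad \|f-\nabla u\|\le M^{1/2}\|v\|^2 . \tag{11}$$

So $\nu$ is comparable to $\|f\|+\|v\|^2$.

To remove the derivative from the nonlinearity we adapt the device of Hayashi and Ozawa [7] and treat $f$ as an independent unknown. Consider the system for $W=(u,v,f)$

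$$L_Pu=0,\quad L_{\bar P}v=0,\quad L_{\bar P}f=0,\qquad \bar P=v\Sigma v^*-(f+v\gamma)u^*,\quad \gamma=J\Sigma v^*u . \tag{12}$$

By (4) and (8), each smooth solution of (1) gives a solution of (12) with $f=Bu$.

The nonlinearity $\mathcal R(W)$ of (12) is cubic in $W$, apart from at most one factor $\gamma$, and $\|\gamma\|_\infty\le\|W\|^2$. On a time interval of length $\tau$, put $Z=C_tL^2_x\cap L^4_tL^\infty_x$. Then

$$\|\mathcal R(W)\|_{L^1_tL^2_x}\lesssim\tau^{1/2}(1+\|W\|_Z^2)\|W\|_Z^3,$$

with the corresponding estimate for differences. The Strichartz contraction argument [16] gives a unique local solution in $Z$. It depends locally Lipschitz continuously on the data, and its existence time is bounded below in terms of $\|W(0)\|$. Regularity persists by Gronwall's inequality, because for integer $s\ge1$

$$\|\mathcal R(W)\|_{H^s}\lesssim(1+\|W\|^2)(1+\|W\|_\infty^4)\|W\|_{H^s}.$$

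It remains to propagate the constraint. For a smooth solution of (12) put $Y=Bu-f$. Then $\Delta=P-Q=uY^*$, and (8) gives

$$L_{\bar P}Y=2(Yu^*-uY^*)(D-2\rho)u-2(D\Delta)u .$$

The last term contributes $-4\operatorname{Im}\int\Delta\,D\Delta=0$ to $\frac{d}{dt}\|Y\|^2$. The other terms contribute $O(\|Y\|^2)$. Hence $Y(0)=0$ implies $Y\equiv0$.

By (11) and $Du=f+v\gamma+\rho u$, the map $(u,v)\mapsto(u,v,Bu)$ is bi-Lipschitz from bounded subsets of $X=H^1\times L^2$ onto their images in $L^2$. Thus (1) is locally well-posed in $X$ in the following sense. The flow of $H^\infty$ solutions has a unique continuous extension to $X$. This extension is locally Lipschitz, and a solution continues as long as $\nu$ stays bounded.

It therefore suffices to prove (2) for $H^\infty$ solutions. Below, $C$ denotes constants that depend only on $M,m,n$ and are locally bounded in $M$ in the range considered.

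Let us first treat the simpler case $M<2\pi$, with $c=0$. For $\chi(t)=U(t)\chi(0)$ put $\alpha=Ju^*\chi$ and $d=\int u^*\chi$. Then

$$[\chi,\chi]=\|\chi\|^2+\int(D\alpha)^*\alpha\,dx .$$

The curve $\alpha$ in $\mathbb C^m$ has length at most $M^{1/2}\|\chi\|$, and its endpoints are $\pm\frac i2d$. Close it by the straight segment, which has length $|d|$ and contributes nothing to the integral.

For a closed curve of length $\ell$, use Hurwitz's argument and expand in a Fourier series in arc length. The nonzero frequencies satisfy $|\xi|\le\frac{\ell}{2\pi}\xi^2$, so $|\oint(D\alpha)^*\alpha|\le\ell^2/2\pi$. It follows that

$$\|\chi\|^2\le[\chi,\chi]+\frac1{2\pi}\big(M^{1/2}\|\chi\|+|d|\big)^2 .$$

Both $[\chi,\chi]$ and $d$ are conserved, and $M<2\pi$. Hence $\|\chi(t)\|\le C\|\chi(0)\|$. Applying this to the components of $v$ and $f$ and using (11), we obtain:

**Theorem 1.** *For any $\Sigma$, every solution of (1) with data in $H^1\times L^2$ and $M<2\pi$ is global and satisfies (2).*

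## 4 Global Solutions of Arbitrary Mass in the Focusing Case

Now let $\Sigma=I$, and let $M$ be arbitrary. The scaling

$$(u,v)\mapsto\big(\lambda^{1/2}u(\lambda x,\lambda^2t),\ \lambda v(\lambda x,\lambda^2t)\big)$$

preserves (1) and $M$, and multiplies $\nu$ by $\lambda$. For a nonzero solution we may thus assume $\nu(0)=\frac12(1+M)^{-2}$, and we must prove $\nu(t)\le C$.

By (10) and (11), $\|T(0)-D\|\le\frac12$. So the resolvents $R_\pm=(T\mp i)^{-1}$ exist at $t=0$ and have norm at most $2$. They exist at later times too, since $R_\pm(t)=U(t)R_\pm(0)U(t)^{-1}$. Because $T$ is symmetric for $[\cdot,\cdot]$,

$$[R_\pm g,h]=[g,R_\mp h].$$

**An invariant subspace at $t=0$.** Suppose $A(0)\chi=0$ with $\chi\ne0$. Then $\alpha=Ju^*\chi$ is a nonzero solution of $D\alpha=-u^*u\alpha$. Its limits at $\pm\infty$ show that $(c+\frac i2)/(c-\frac i2)$ is an eigenvalue of the $m\times m$ transfer matrix of this equation. This happens for at most $m$ values of $c$, and we choose $c$ different from them.

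Then $A(0)$ is invertible. By the Hilbert–Schmidt bound it has $\kappa\le M^2$ negative eigenvalues, counted with multiplicity. So $(L^2,[\cdot,\cdot])$ is a Pontryagin space with $\kappa$ negative squares. The operator $T(0)$ is self-adjoint in it, being symmetric with $\pm i$ in its resolvent set.

Pontryagin's theorem [15] states that *a self-adjoint operator in a Pontryagin space with $\kappa$ negative squares has a $\kappa$-dimensional invariant subspace $\mathcal N$, contained in its domain, on which the form is non-positive.* Let $\lambda_1,\dots,\lambda_\kappa$ be the eigenvalues of $T(0)$ on $\mathcal N$, with algebraic multiplicity.

These eigenvalues are bounded by $C$. Indeed, let $\chi\in\mathcal N$ be an eigenvector with eigenvalue $\lambda$ and $\|\chi\|=1$. Then $\|(D-\lambda)\chi\|\le\frac12$, so $\|\chi\|_\infty^2\le2|\lambda|+1$. For $\alpha=Ju^*\chi$, integration by parts gives

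$$\lambda\alpha=u^*\chi-J\big((Du^*)\chi\big)+Ju^*(\lambda-D)\chi .$$

Hence $|\lambda|\,\|\alpha\|_\infty\le C(1+|\lambda|^{1/2})$. On the other hand $0\ge[\chi,\chi]\ge1-M^{1/2}\|\alpha\|_\infty$. Together these give $|\lambda|\le C$.

Define the operators

$$S=\prod_{j=1}^\kappa\big(1+(i-\bar\lambda_j)R_+\big),\qquad S^\sharp=\prod_{j=1}^\kappa\big(1-(i+\lambda_j)R_-\big)=\prod_{j=1}^\kappa(T-\lambda_j)R_- ,$$

which are mutually adjoint for $[\cdot,\cdot]$. By the Cayley–Hamilton theorem, $S^\sharp(0)$ vanishes on $\mathcal N$. So the range of $S(0)$ is $[\cdot,\cdot]$-orthogonal to $\mathcal N$. A negative vector orthogonal to $\mathcal N$ would extend $\mathcal N$ to a non-positive subspace of dimension $\kappa+1$, which is impossible. Transporting this by $U(t)$, we get

$$[S(t)g,S(t)g]\ge0\qquad\text{for all }g\in L^2\text{ and all }t. \tag{13}$$

**Uniform resolvent bounds.** Let $z=\pm i$. Suppose that $\chi\in H^1$ satisfies

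$$(T-z)\chi=g+fa+vb,$$

where $g\in L^2$ and $a,b$ are constant columns. Put

$$\alpha=Ju^*\chi-a,\qquad \psi=\chi+u\alpha=A\chi-ua,\qquad \beta=Jv^*\psi+b .$$

These functions satisfy the local system

$$D\psi=(z+\rho)\psi-zu\alpha+v\beta+g,\qquad D\alpha=u^*(\psi-u\alpha),\qquad D\beta=v^*\psi .$$

Let $I=|\psi|^2+|\alpha|^2+|\beta|^2$. The terms containing $v$ cancel in the derivative of $I$, and this is the only place where $\Sigma=I$ is used:

$$I_x=-2\operatorname{Im}\big(z|\psi|^2-z\bar\psi u\alpha+\alpha^*u^*\psi+\bar\psi g\big).$$

Therefore

$$\pm I_x\le-2|\psi|^2+2\sqrt2\,|u||\alpha||\psi|+2|g||\psi|\le-\tfrac12|\psi|^2+2\rho I+2|g|^2 .$$

Integrating from $\mp\infty$ bounds both $\sup I$ and $\frac12\|\psi\|^2$ by $e^{2M}\big(I(\mp\infty)+2\|g\|^2\big)$. Since $\chi=\psi-u\alpha$, this gives

$$\|\chi\|\le C\Big(\|g\|+|a|+|b|+\Big|\int u^*\chi\Big|+\Big|\int v^*\psi\Big|\Big). \tag{14}$$

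We apply (14) twice. First take $g=0$. Then $\chi=R_\pm(fa+vb)$ evolves with $U$, and $\psi$ evolves with $V$. So both integrals in (14) are conserved, and at $t=0$ they are at most $C(|a|+|b|)$. Hence

$$\|R_\pm(t)F(t)\|\le C\qquad\text{for each component }F\text{ of }v\text{ or }f. \tag{15}$$

Next take $a=0$, $b=0$ and arbitrary $g$, so that $\chi=R_\pm g$. Then

$$\int\bar v_j\psi=[g,R_\mp v_j],\qquad z\int\bar u_j\chi=\int\bar u_j(BA\chi-g)=[g,R_\mp f_j]-\int\bar u_jg .$$

By (15), both expressions are bounded by $C\|g\|$. Thus (14) yields

$$\|R_\pm(t)\|\le C,\qquad\text{and so}\qquad\|S(t)\|\le C. \tag{16}$$

**The a priori estimate.** Let $\chi(t)=U(t)\chi(0)$. The quantity $[S\chi,S\chi]$ is conserved. By (13) the Cauchy–Schwarz inequality applies, and with (16) it gives

$$|[S^\sharp S\chi,g]|^2\le[S\chi,S\chi]\,[Sg,Sg]\le C\|\chi(0)\|^2\|g\|^2\qquad(g\in L^2).$$

That is, $\|AS^\sharp S\chi\|\le C\|\chi(0)\|$. The operator $S^\sharp S-1$ is a polynomial in $R_\pm$ without constant term, whose degree and coefficients are bounded by $C$. So by (16),

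$$\|A\chi\|\le C\big(\|\chi(0)\|+\|R_+\chi\|+\|R_-\chi\|\big).$$

Finally, $\alpha=Ju^*\chi$ obeys $D\alpha=u^*(A\chi-u\alpha)$. Hence $\big|\partial_x|\alpha|\big|\le|u||A\chi|$, and

$$\|\alpha\|_\infty\le\Big|\int u^*\chi\Big|+M^{1/2}\|A\chi\| .$$

Since $\int u^*\chi$ is conserved and $\chi=A\chi-u\alpha$, we arrive at

$$\|\chi(t)\|\le C\big(\|\chi(0)\|+\|R_+(t)\chi(t)\|+\|R_-(t)\chi(t)\|\big).$$

Take for $\chi$ the components of $v$ and $f$. By (15) the right-hand side is bounded, and (11) gives $\nu(t)\le C$. We have proved:

**Theorem 2.** *For $\Sigma=I$, every solution of (1) with data in $H^1\times L^2$ is global and satisfies (2).*

## 5 Blow-Up of Darboux–Bäcklund Solutions

We now use solutions of the Grammian type produced by binary Darboux–Bäcklund transformations; see [17] for related derivative NLS constructions. The formula needed here will be verified directly.

Let $K=\operatorname{diag}(k_1,\dots,k_p)$ with $\operatorname{Im}k_j>0$. Let $a$ and $b$ be constant $m\times p$ and $n\times p$ matrices, with columns $a_j$ and $b_j$. Let $e$ be the row with entries $e_j=c_j\exp i(k_jx-k_j^2t)$, and put $h=eK$. Define

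$$\Omega_{jl}=\frac{k_l(\bar e_je_l+b_j^*\Sigma b_l)-a_j^*a_l}{k_l-\bar k_j}.$$

Entry by entry one checks

$$\Omega+\Omega^*=e^*e+b^*\Sigma b,\quad K^*\Omega+\Omega^*K=a^*a,\quad D\Omega=e^*h,\quad E\Omega=e^*hK+h^*h. \tag{17}$$

Where $\det\Omega\ne0$, put

$$s=e(\Omega^*)^{-1},\qquad r=h\Omega^{-1},\qquad u=sa^*,\qquad v=rb^*\Sigma, \tag{18}$$

and let $\mu=hs^*=re^*=D\log\det\Omega$. Differentiation gives

$$Ds=h(\Omega^*)^{-1}+\bar\mu s,\qquad Dr=hK\Omega^{-1}-\mu r,\qquad D\mu=hKs^*-\mu^2-rh^* .$$

Differentiating once more and using $E\Omega$, we find

$$(E-D^2)s=2\,\overline{D\mu}\;s,\qquad (E-D^2)r=2(D\mu)\,r .$$

So (18) solves (1) provided $\bar Q=-D\mu$. To check this, note that (17) gives

$$\rho=s(K^*\Omega+\Omega^*K)s^*=\mu+\bar\mu=2\,\partial_x\arg\det\Omega, \tag{19}$$

$$\nabla s=(h-\mu e)(\Omega^*)^{-1}=r(\Omega-e^*e)(\Omega^*)^{-1}=vb(\Omega^*)^{-1}-r .$$

Consequently

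$$(\nabla u)u^*=(\nabla s)(h^*+\Omega^*Ks^*)=v\Sigma v^*-rh^*+hKs^*-\mu^2=v\Sigma v^*+D\mu .$$

By (4), this is the required identity.

**A determinant with exactly one zero.** We take $m=n=1$ and $\Sigma=-1$. Any other case with $\Sigma\neq I$ follows by setting the remaining components to zero. Let $p=2$, $0<\omega<\pi$ and $\Lambda\ge1$, and choose

$$k_1=-e^{-i\omega},\qquad k_2=\Lambda+i,\qquad a=(1,1),\qquad b=(0,b_2),$$

$$c_1=1,\qquad c_2=\frac{k_1(k_2+1)}{k_2(k_1+1)},\qquad b_2=|c_2-1|=\frac{|k_2-k_1|}{|k_2|\,|k_1+1|}.$$

The entry $\Omega_{11}=(k_1|e_1|^2-1)/(k_1-\bar k_1)$ never vanishes. Put

$$\xi=(-\Omega_{12}/\Omega_{11},\,1)^{\mathsf T},\qquad q=a\xi,\qquad G=|e\xi|^2-b_2^2 .$$

Then $\Omega\xi=(0,\sigma)^{\mathsf T}$, where $\sigma=\det\Omega/\Omega_{11}$. Evaluating the first two identities of (17) on $\xi$ gives $\sigma+\bar\sigma=G$ and $\bar k_2\sigma+k_2\bar\sigma=|q|^2$. Hence

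$$\det\Omega=\frac{k_2}{k_2-\bar k_2}\,\Omega_{11}\,w,\qquad w=G-\frac{|q|^2}{k_2}. \tag{20}$$

In particular $\operatorname{Im}w=|q|^2/|k_2|^2\ge0$, and $\det\Omega=0$ exactly when $q=G=0$.

The equation $q=0$, that is $\Omega_{12}=\Omega_{11}$, is equivalent to

$$e_2-e_1=\frac{(k_2-k_1)(\bar k_1|e_1|^2-1)}{(k_1-\bar k_1)\,k_2\,\bar e_1}. \tag{21}$$

When it holds, $|e\xi|^2=|e_2-e_1|^2$ is a positive constant times $|e_1|^2+|e_1|^{-2}-2\operatorname{Re}k_1$. This has a strict minimum at $|e_1|=1$, where $|e\xi|^2=b_2^2$. So $q=G=0$ is equivalent to $|e_1|=1$ and $e_2=c_2e_1$.

Taking moduli gives $x=2t\operatorname{Re}k_1=2t\operatorname{Re}k_2$. Since $\operatorname{Re}k_1<1\le\operatorname{Re}k_2$, the determinant vanishes only at $(x,t)=(0,0)$, and it does vanish there.

**Decay and mass.** As $x\to-\infty$,

$$\Omega=\operatorname{diag}(\bar e)\,(\mathcal C+o(1))\operatorname{diag}(e),\qquad \mathcal C_{jl}=\frac{k_l}{k_l-\bar k_j},\qquad \det\mathcal C=\mathcal C_{11}\mathcal C_{22}\frac{|k_2-k_1|^2}{|k_2-\bar k_1|^2}\neq0 .$$

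By (20), $\arg w\to0$ there. As $x\to+\infty$, the matrix $\Omega$ tends to a constant, and

$$w\to-b_2^2-\frac{|k_2-k_1|^2}{k_2\,|k_2-\bar k_1|^2}.$$

This limit is a negative multiple of $\bar\zeta$, where

$$\zeta=|k_2-\bar k_1|^2+|k_1+1|^2k_2=(\Lambda+1)^2+1+2\sin\omega+2i(1-\cos\omega).$$

In particular the limit of $\Omega$ is invertible. The errors at both ends are exponentially small. So $u$, $v$ and all their derivatives decay exponentially in $x$, locally uniformly in $t$, and (18) is a Schwartz solution for $t\ne0$.

Along the real line $\arg\Omega_{11}$ increases by $\omega$. For $t\neq0$ the function $w$ stays in the closed upper half-plane and avoids $0$, so its argument increases by $\pi-\arg\zeta$. By (19),

$$M=2\pi+2\omega-2\arg\zeta .$$

This tends to $2\pi$ as $\omega\to0$. As $\omega\to\pi$ it tends to $4\pi-2\arg\big((\Lambda+1)^2+1+4i\big)$, which approaches $4\pi$ for large $\Lambda$. By continuity, every $M\in(2\pi,4\pi)$ occurs.

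**The singularity.** At the origin $\xi=(-1,1)^{\mathsf T}$, and

$$h\xi=\frac{k_1(k_2-k_1)}{k_1+1}\ne0,\qquad hK\xi=(k_1+k_2+1)\,h\xi .$$

From $\Omega_{11}q=\Omega_{11}-\Omega_{12}$ and (17) we obtain, at the origin,

$$\Omega_{11}Dq=-h\xi,\qquad Eq=(2\operatorname{Re}k_1+k_2+1)\,Dq .$$

Thus $q_x\ne0$ and $q_t/q_x$ is not real. Hence $|q|^2\asymp x^2+t^2$ near the origin.

Let $\eta$ be the value of $K\xi/k_2$ at the origin. Its second entry is $1$, so $\sigma=\eta^*\Omega\xi$ everywhere. At the origin $\Omega\xi=0$ and $a\xi=0$, so (17) gives $\Omega^*\eta=0$. Therefore

$$D\sigma(0,0)=\eta^*e^*h\xi=|h\xi|^2/\bar k_2\ne0 .$$

By (20), $G_x(0,0)\ne0$. So near the origin the set $G=0$ is a curve $x=x(t)=O(t)$. On this curve

$$|\partial_x\arg w|=\frac{|G_x|}{|q|^2}\asymp t^{-2}.$$

In a full neighbourhood of the origin $|w|\ge\operatorname{Im}w\gtrsim t^2$, so $|\partial_x\arg w|\lesssim t^{-2}$. Outside such a neighbourhood, $\rho$ is bounded for $|t|\le1$. By (19), $\|u(t)\|_\infty^2\asymp t^{-2}$. The inequality $\|u\|_\infty^2\le2M^{1/2}\|u_x\|$ then gives $\|u_x(t)\|\gtrsim t^{-2}$.

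Lastly, $w(x,0)=G_x(0,0)\,x+O(x^2)$. As $t\to0$, the change of $\arg w$ over $[-\varepsilon,\varepsilon]$ therefore tends to $\pm\pi+O(\varepsilon)$. The sign is positive because $\rho\ge0$. Altogether:

**Theorem 3.** *Suppose $\Sigma$ has a negative entry. For every $M\in(2\pi,4\pi)$, system (1) has a Schwartz solution of mass $M$ on $t<0$ that blows up at $t=0$. As $t\uparrow0$,*

$$\|u(t)\|_\infty\asymp|t|^{-1},\qquad \|u_x(t)\|\gtrsim t^{-2},$$

*and the mass concentrating at the origin is exactly the threshold value:*

$$\lim_{\varepsilon\to0}\,\lim_{t\uparrow0}\int_{-\varepsilon}^{\varepsilon}|u|^2\,dx=2\pi .$$

The case $\Sigma\ne I$ with mass exactly $2\pi$ is not decided by these arguments. It would also be interesting to know whether the $N=2$ bosonic limits of [2], which are not treated here, have real forms with a similar dichotomy.
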